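\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Kenig--Shen Theorem\\ on Homogenization in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL=-\dv(A\nabla)$ have real symmetric coefficients that are periodic and square-Dini continuous in $x_{d+1}$, and only measurable in the other variables. Kenig and Shen proved that, above a Lipschitz graph, the $L^p$ Neumann and regularity problems for $\cL$ are uniquely solvable for $1<p<2+\delta$. The corresponding result for the Dirichlet problem, with $2-\delta<p<\infty$, is due to Dahlberg. We give a short proof of these theorems and of the uniform estimates in homogenization that follow from them. Everything is deduced from one global $L^2$ estimate for the Dirichlet-to-Neumann map, obtained by inserting or deleting a period in an energy minimizer. No $L^p$ solvability, perturbation or localization theorem for boundary value problems is quoted, and we need neither a Neumann function nor a smoothing of the coefficients.
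\end{abstract}

\section{Introduction}

Write $X=(x,t)$ for points of $\R^d\times\R$, $d\ge2$, and consider $\cL=-\dv(A\nabla)$, where the measurable matrix $A$ satisfies, for some $\mu>0$,
\begin{equation}\label{ell}
A(X) \text{ is real and symmetric},\qquad \mu|\xi|^2\le A(X)\xi\cdot\xi\le\mu^{-1}|\xi|^2 .
\end{equation}
The other two hypotheses involve the variable $t$ alone. They are
\begin{equation}\label{per}
A(x,t+1)=A(x,t),
\end{equation}
\begin{equation}\label{dini}
\int_0^1\eta(\rho)^2\,\frac{d\rho}{\rho}<\infty,\qquad\text{where }\ \eta(\rho)=\sup_{x\in\R^d,\ |t-s|\le\rho}|A(x,t)-A(x,s)|.
\end{equation}
We are concerned with three problems for $\cL u=0$ in $D=\{t>\psi(x)\}$, where $\psi$ is Lipschitz:
\[
\begin{array}{lll}
(D)_p:\quad & u=f\in L^p(\partial D)\ \text{ n.t.},& u^*\in L^p(\partial D);\\[2pt]
(N)_p: & \partial u/\partial\nu=g\in L^p(\partial D),& N(\nabla u)\in L^p(\partial D);\\[2pt]
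(R)_p: & u=f\in \dot W^{1,p}(\partial D)\ \text{ n.t.},\quad& N(\nabla u)\in L^p(\partial D).
\end{array}
\]
The nontangential maximal functions $u^*$ and $N(\nabla u)$ and the conormal derivative are defined in Section 2, and ``n.t.'' refers to nontangential convergence almost everywhere. These problems were solved by Kenig and Shen \cite{KS}, who credit the Dirichlet case to unpublished work of Dahlberg. Our purpose is to give a simpler proof.

The proof in \cite{KS} treats scales above the period by integral identities for the difference $u(x,t+1)-u(x,t)$. Below the period it relies on three results of Kenig and Pipher \cite{KP1,KP2}: solvability for $t$-independent coefficients, the localization theorems, and the Carleson perturbation theorem for the Neumann and regularity problems. The coefficients are smoothed along the way. A Neumann function and further localization theorems are then used to pass from $L^2$ to $L^p$.

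We work instead with finite energy solutions in the whole half-space. The central statement is that the Dirichlet-to-Neumann map $\Lambda$ has domain $H^1(\R^d)$ and satisfies
\begin{equation}\label{rellich}
\|\Lambda f\|_2\approx\|\nabla f\|_2 .
\end{equation}
The argument has three steps.
\begin{enumerate}
\item Lift a solution by one period and fill the gap with its boundary values, or lower it by one period. Comparing energies bounds the solution in a boundary layer by $\|\nabla f\|_2$ and by $\|\Lambda f\|_2$, respectively (Section 3).
\item One duality argument compares $A$ with $A(x,0)$ in thinner layers and gives \eqref{rellich} (Section 5). The quantity absorbed is a layer energy, which is finite from the start, so no smoothing is needed.
\item For any $A$ satisfying \eqref{ell}, estimate \eqref{rellich} implies all the $L^p$ estimates (Sections 4, 6 and 7). A pointwise inequality of Cotlar type controls $N(\nabla u)$ by $\nabla f$ and $\Lambda f$. After that, the Neumann problem amounts to inverting $\Lambda$.
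\end{enumerate}
The background we use is listed in Section 2. It consists of the classical theory of equations with bounded measurable coefficients and of textbook real and functional analysis.

Uniform $L^p$ estimates in homogenization begin with Avellaneda and Lin \cite{AL}. For coefficients periodic in every direction, Lipschitz domains have also been treated by layer potentials \cite{KS2} and by convergence rates \cite{S17}. Recently Shen and Zhuge \cite{SZ} obtained large-scale estimates for measurable coefficients, starting from the layer estimates of \cite{KS,S17}, and recovered Theorem \ref{thmH} below for H\"older continuous $A$. Each of these approaches requires a separate solvability theory below the period.

Several of our ingredients have clear antecedents. The use of Rellich estimates for these problems is due to Jerison and Kenig \cite{JK1,JK2}. Translation by a period is the idea of Dahlberg and of \cite{KS}, and Lemma \ref{period}(b) is a global form of Lemmas 3.1 and 3.2 there. Perturbation from $A(x,0)$ by square functions goes back to \cite{FJK,D,KP2}; see also \cite{AA}. Lemma \ref{square} is a case of the area integral estimate of \cite{DJK}, and we include a short proof. The inequality $\|\Lambda f\|_p\lesssim\|\nabla f\|_p$ was used to solve regularity problems in other settings in \cite{HKMP,MT}. Splitting the data and comparing the far part with a Green's function, as in Lemma \ref{cotlar}, appears in \cite{KP1,S07,KS}. Atoms were brought to these problems by Dahlberg and Kenig \cite{DK}. The duality in Sections 7 and 9 is close to arguments of Auscher and Mourgoglou \cite{AM} and of Feneuil and Li \cite{FL}.

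In the next three theorems, which are Theorems 1.1--1.3 of \cite{KS}, $A$ satisfies \eqref{ell}--\eqref{dini}. The number $\delta\in(0,1)$ depends only on $d$, $\mu$, $\eta$ and $\|\nabla\psi\|_\infty$, and $C$ depends in addition on $p$.

\begin{thm}\label{thmD}
If $2-\delta<p<\infty$, then $(D)_p$ has a unique solution for each $f\in L^p(\partial D)$, and $\|u^*\|_p\le C\|f\|_p$.
\end{thm}

\begin{thm}\label{thmN}
If $1<p<2+\delta$, then $(N)_p$ has a solution, unique up to constants, for each $g\in L^p(\partial D)$, and $\|N(\nabla u)\|_p\le C\|g\|_p$.
\end{thm}

\begin{thm}\label{thmR}
If $1<p<2+\delta$, then $(R)_p$ has a unique solution for each $f\in\dot W^{1,p}(\partial D)$, and $\|N(\nabla u)\|_p\le C\|\nabla_{tan}f\|_p$.
\end{thm}

These are proved in Section 8. In Section 9 we deduce Theorems 1.4--1.6 of \cite{KS}, which concern the operators $\cL_\e=-\dv(A(X/\e)\nabla)$.

\begin{thm}\label{thmH}
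Let $A$ satisfy \eqref{ell} and be $\mathbb Z^{d+1}$-periodic, and suppose that its modulus of continuity in all the variables satisfies the integral condition in \eqref{dini}. Let $\Omega$ be a bounded Lipschitz domain. There is $\delta\in(0,1)$ such that, for all $\e>0$, the three problems for $\cL_\e u=0$ in $\Omega$ are uniquely solvable in the ranges of $p$ above, with
\[
\|u^*\|_p\le C\|f\|_p,\qquad \|N(\nabla u)\|_p\le C\|g\|_p,\qquad \|N(\nabla u)\|_p\le C\|f\|_{W^{1,p}(\partial\Omega)},
\]
respectively. In the Neumann problem $g$ has mean zero and uniqueness is up to constants. Neither $\delta$ nor $C$ depends on $\e$.
\end{thm}

\section{Notations and Preliminaries}

Only \eqref{ell} is assumed in this section. Let $\HH=\R^d\times(0,\infty)$, with boundary $\R^d$. For a ball $B=B(x,r)\subset\R^d$ put $\lambda B=B(x,\lambda r)$, $T(B)=B\times(0,r)$ and $X_B=(x,r)$. The letter $r$ always denotes the radius of $B$. We write $M$ and $M_\omega$ for the uncentered maximal operators of $dx$ and of a measure $\omega$.

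The inequalities of Caccioppoli and Harnack and the De Giorgi--Nash--Moser estimates are used freely. The upper bounds also hold at the boundary, by reflection, when the Dirichlet or Neumann data vanish. The exponent $\alpha\in(0,1)$ depends only on $d$ and $\mu$.

\medskip
\noindent{\bf Nontangential maximal functions.}
Set
\[
u^*(x)=\sup_{|y-x|<t}|u(y,t)|,\qquad N(F)(x)=\sup_{t>0}\Big(\fint_{B(x,t)\times(t/2,3t/2)}|F|^2\Big)^{1/2}.
\]
The equation $\partial u/\partial\nu=g$ means that $\int_\HH A\nabla u\cdot\nabla\phi=\int_{\R^d}g\phi$ for $\phi\in C_c^\infty(\R^{d+1})$.

Let $\cL u=0$ and $N(\nabla u)\in L^p$, $1<p<\infty$. By Fubini's theorem, $\|N(\nabla u)\|_p$ controls $\nabla u$ in $L^1(T(B))$ for each $B$, and in $L^2(T(B))$ if $p\ge2$. Summing oscillations over Whitney boxes shows that $u$ has a nontangential limit $f$, and one has the elementary estimates \cite[Theorem 3.1]{KP1}
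\begin{equation}\label{trace}
|u(x,t)-f(x)|\lesssim tN(\nabla u)(x),\qquad \|\nabla f\|_p+\|\partial u/\partial\nu\|_p\lesssim\|N(\nabla u)\|_p .
\end{equation}

\medskip
\noindent{\bf The Dirichlet-to-Neumann map.}
Let $V$ be the space of $u\in L^{2(d+1)/(d-1)}(\HH)$ with $\nabla u\in L^2(\HH)$, and $V_0$ the subspace with trace zero. Put $E(u,v)=\int_\HH A\nabla u\cdot\nabla v$ and $E(u)=E(u,u)$. For $f\in H^{1/2}(\R^d)$, let $Pf\in V$ be the function with trace $f$ that is $E$-orthogonal to $V_0$.

Since $E(Pf)\approx\|f\|^2_{\dot H^{1/2}}$, the form $E(Pf,Pg)$ is closed on $L^2(\R^d)$. It defines an injective self-adjoint operator $\Lambda$. The domain $\Dom(\Lambda)$ consists of the $f\in H^{1/2}$ with $\partial Pf/\partial\nu\in L^2$, and for such $f$,
\[
E(Pf,\phi)=\int_{\R^d}\phi\,\Lambda f\qquad\text{for all $\phi\in V$ with trace in $L^2$.}
\]

\medskip
\noindent{\bf Solutions that vanish on the boundary.}
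For the following facts see \cite{CFMS} and \cite[Chapter 1]{K}; for the pole at infinity see also \cite{BTZ,DFM}. There is a positive solution $G$ in $\HH$ that vanishes on $\R^d$. Its conormal derivative is $-\omega$, where $\omega$ is a doubling measure, and
\begin{equation}\label{cfms}
\omega(B)\approx r^{d-1}G(X_B).
\end{equation}
Let $w$ be a solution in $T(2B)$ that vanishes on $2B$. The boundary Harnack principle states that
\begin{gather}
w\lesssim w(X_B)\quad\text{and}\quad w/G\approx w(X_B)/G(X_B)\quad\text{in }T(B),\qquad\text{if }w\ge0,\label{bhp1}\\
\sup_{T(B)}|w/G|+r^\alpha[w/G]_{C^\alpha(T(B))}\lesssim G(X_B)^{-1}\sup_{T(2B)}|w|\qquad\text{in general.}\label{bhp2}
\end{gather}
A nonnegative solution has nonpositive conormal derivative on any ball where it vanishes. Apply this on small balls to $w-cG$ and $c'G-w$, where $c$ and $c'$ are the local infimum and supremum of $w/G$. Since $w/G$ is continuous, we obtain
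\begin{equation}\label{flux}
\partial w/\partial\nu=-(w/G)\,\omega\quad\text{on }B.
\end{equation}

Let $\cG(X,Y)$ be the Green's function of $\HH$ and $\omega^X$ the $\cL$-harmonic measure, a probability measure. For Lipschitz $f$ with compact support, $Pf(X)=\int f\,d\omega^X$. We use this formula to define $Pf$ for other data. Two standard consequences of the estimates above are
\begin{equation}\label{hm}
(Pf)^*\lesssim M_\omega f,\qquad \omega^X(B(y,s))\lesssim\big(s/|X-(y,0)|\big)^{d-1+\alpha}.
\end{equation}
We also have, for Lipschitz $f$ with compact support,
\begin{equation}\label{pot}
P|f|(X)\lesssim\int_{\R^d}\frac{|\nabla f(y)|\,dy}{|X-(y,0)|^{d-1}}\le t^{1-d}\|\nabla f\|_1 .
\end{equation}
Indeed, $|f|\lesssim|x|^{1-d}*|\nabla f|$ on $\R^d$, and $|X-Y|^{1-d}$ is comparable to the fundamental solution of $\cL$ \cite{LSW}. So \eqref{pot} follows from the maximum principle.

\medskip
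\noindent{\bf Five general theorems.}
\begin{itemize}
\item {\it Gehring's lemma} \cite[Chapter V]{Gi}. Let $g,h\ge0$ be locally in $L^2$, with $(\fint_Bg^2)^{1/2}\le K\fint_Bg+(\fint_{8B}h^2)^{1/2}$ for all $B$. If $h=0$, then $(\fint_Bg^q)^{1/q}\lesssim\fint_Bg$ for some $q=q(d,K)>2$. If $g\in L^2$ and $h\in L^2\cap L^q$ for some $q>2$, then $\|g\|_p\lesssim\|h\|_p$ for $2\le p<p_0$, where $p_0=p_0(d,K,q)\in(2,q]$.
\item {\it Muckenhoupt's theorem} \cite{Ca}. Let $\omega$ be doubling and $1<p<\infty$. Then $M_\omega$ is bounded on $L^p(W\,d\omega)$ if $\sup_B(\fint_BW\,d\omega)(\fint_BW^{-1/(p-1)}d\omega)^{p-1}<\infty$.
\item {\it Carleson's lemma.} If $\omega$ is doubling and a measure $\tau$ on $\HH$ satisfies $\tau(T(B))\le K\omega(B)$ for all $B$, then $\int|F|\,d\tau\lesssim K\int F^*\,d\omega$.
\item {\it Interpolation with atoms} \cite{CW}. An atom is a function $a$ supported in a ball $B$, with $|a|\le|B|^{-1}$ and $\int a=0$. A bounded linear operator on $L^2$ that maps the atoms into a bounded subset of $L^1$ is bounded on $L^p$ for $1<p\le2$.
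\item {\it The Kato--Rellich theorem} \cite[Theorem X.12]{RS}. Let $\Lambda_0$ be self-adjoint, and let $Q$ be symmetric on $\Dom(\Lambda_0)$ with $\|Qf\|\le c\|\Lambda_0f\|+C\|f\|$ for some $c<1$. Then $\Lambda_0+Q$ is self-adjoint on $\Dom(\Lambda_0)$.
\end{itemize}

\section{Energy comparisons}

For $h>0$ let
\[
\Sigma_h=\R^d\times(0,h),\qquad m_h(u)=\Big(\frac1h\int_{\Sigma_h}|\nabla u|^2\Big)^{1/2}.
\]
Periodicity enters the proof only through the next lemma.

\begin{lemma}\label{period}
Let $A$ satisfy \eqref{ell} and have period $h$ in $t$. Let $f\in H^{1/2}$ and $u=Pf$. Then, with constants depending only on $\mu$:

{\rm(a)} $m_h(u)\lesssim m_h(U)$ for every $U\in H^1(\Sigma_h)$ with $U(\cdot,0)=f$. In particular, $m_h(u)\lesssim\|\nabla f\|_2$ if $f\in H^1$.

{\rm(b)} $m_h(u)\lesssim\|\Lambda f\|_2$ if $f\in\Dom(\Lambda)$.
\end{lemma}

\begin{proof}
(a) We insert a period. Define
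\[
\tilde u(x,t)=\begin{cases}U(x,\min\{t,h-t\}),&0<t<h,\\ u(x,t-h),&t\ge h.\end{cases}
\]
Then $\tilde u-u\in V_0$. By orthogonality and then by periodicity,
\[
E(\tilde u-u)=E(\tilde u)-E(u)=\int_{\Sigma_h}A\nabla\tilde u\cdot\nabla\tilde u\lesssim h\,m_h(U)^2 .
\]
Hence $m_h(u)\le m_h(\tilde u)+m_h(\tilde u-u)\lesssim m_h(U)$. For the second assertion take $U(x,t)=f(x)$.

(b) We delete a period. Let $\hat u(x,t)=u(x,t+h)$. By periodicity, and since $E(u-\hat u)\ge0$,
\[
\mu h\,m_h(u)^2\le E(u)-E(\hat u)\le2E(u,u-\hat u)=2\int_{\R^d}\big(f-u(\cdot,h)\big)\Lambda f\le2h\,m_h(u)\|\Lambda f\|_2 .\qedhere
\]
\end{proof}

Now let $A$ be any matrix satisfying \eqref{ell}, and let $u=Pf$ with $f\in H^{1/2}$. As $h\to0$,
\begin{equation}\label{limits}
\frac1h\int_0^h\nabla_xu\,dt\to\nabla f,\qquad-\frac1h\int_0^h(A\nabla u)_{d+1}\,dt\to\frac{\partial u}{\partial\nu}
\end{equation}
as distributions on $\R^d$. For the second limit, use the test function $\phi(x)(1-t/h)_+$. Both averages have $L^2$ norm at most $Cm_h(u)$. Therefore, whenever the right side below is finite, $f\in H^1\cap\Dom(\Lambda)$ and
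\begin{equation}\label{liminf}
\|\nabla f\|_2+\|\Lambda f\|_2\lesssim\liminf_{h\to0}m_h(u).
\end{equation}

A $t$-independent matrix $A_0$ has every period. By Lemma \ref{period} and \eqref{liminf}, its operators $P_0$ and $\Lambda_0$ satisfy
\begin{equation}\label{frozen}
\Dom(\Lambda_0)=H^1,\qquad\|\Lambda_0f\|_2\approx\|\nabla f\|_2\approx\sup_{h>0}m_h(P_0f).
\end{equation}

\section{$L^p$ estimates for the Dirichlet problem}

In this section we assume \eqref{ell} and one half of \eqref{rellich}:
\begin{equation}\label{half}
H^1\subset\Dom(\Lambda),\qquad\|\Lambda f\|_2\le K\|\nabla f\|_2 .
\end{equation}
Constants may depend on $K$. The results will be applied first to $t$-independent coefficients, for which \eqref{half} is contained in \eqref{frozen}, and afterwards to $A$ itself.

\begin{lemma}\label{dirichlet}
We have $d\omega=k\,dx$, and there is $q>2$ such that
\begin{equation}\label{rh}
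\Big(\fint_Bk^q\Big)^{1/q}\lesssim\fint_Bk\qquad\text{for all }B.
\end{equation}
Consequently $\|(Pf)^*\|_p\lesssim\|f\|_p$ for $q'<p<\infty$, and the operator
\[
\cM F(x)=k(x)\sup_{B\ni x}\frac1{\omega(B)}\int_B|F|\,dy
\]
is bounded on $L^p(dx)$ for $1<p\le q$.
\end{lemma}

\begin{proof}
Take a smooth $\varphi$ supported in $5B\setminus2B$, with $0\le\varphi\le1$, $\varphi=1$ on $4B\setminus3B$ and $|\nabla\varphi|\lesssim1/r$. Boundary H\"older continuity and Harnack's inequality give $P\varphi(X_B)\approx1$. By \eqref{bhp1} and \eqref{flux}, $d\omega\approx G(X_B)|\Lambda\varphi|\,dx$ on $B$. Thus \eqref{half} and \eqref{cfms} yield
\[
\Big(\fint_Bk^2\Big)^{1/2}\lesssim\frac{G(X_B)}r\approx\fint_Bk .
\]
Gehring's lemma gives \eqref{rh}. In particular $k$ is an $A_\infty$ weight, so $k>0$ a.e.

By \eqref{hm}, \eqref{rh} and H\"older's inequality, $(Pf)^*\lesssim M(|f|^{q'})^{1/q'}$, which proves the bound for $(Pf)^*$. Finally, $\cM F=kM_\omega(F/k)$, so we need $M_\omega$ to be bounded on $L^p(k^{p-1}d\omega)$. Muckenhoupt's condition for $W=k^{p-1}$ reads $\fint_Bk^p\lesssim(\fint_Bk)^p$, and it follows from \eqref{rh}.
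\end{proof}

By density, our two definitions of $Pf$ now agree for all $f\in H^{1/2}$.

\begin{lemma}\label{square}
For $f\in H^{1/2}$ we have $\int_\HH t\,|\nabla Pf|^2\lesssim\|f\|_2^2$.
\end{lemma}

\begin{proof}
We may assume that $f$ is nonnegative, Lipschitz and compactly supported. Let $v=Pf$ and $\lambda>0$. The function $\Phi=\lambda^2-(\lambda-v)_+^2$ satisfies $0\le\Phi\le\lambda^2$ and $\cL\Phi=2\cdot\one_{\{v<\lambda\}}A\nabla v\cdot\nabla v$. By the maximum principle,
\[
\int_{\{v<\lambda\}}\cG(X,Y)|\nabla v(Y)|^2\,dY\lesssim\lambda^2 .
\]
By \eqref{cfms} and \eqref{bhp1}, $G\approx\omega(B)\,\cG(X_{4B},\cdot)$ on $T(B)$. Hence the measure $d\tau=\one_{\{v<\lambda\}}G|\nabla v|^2dX$ satisfies $\tau(T(B))\lesssim\lambda^2\omega(B)$.

Let $O=\{v^*>\lambda/2\}$ and $F=(t/G)\one_{\{v>\lambda/2\}}$. Where $F(x,t)\ne0$ we have $B(x,t)\subset O$ and $F(x,t)\approx|B(x,t)|/\omega(B(x,t))$. So $kF^*\lesssim\one_O\,\cM\one_O$. By Carleson's lemma and the $L^2$ bound for $\cM$,
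\[
\int_{\{\lambda/2<v<\lambda\}}t\,|\nabla v|^2=\int F\,d\tau\lesssim\lambda^2\int_O\cM\one_O\,dx\lesssim\lambda^2|O| .
\]
Integration against $d\lambda/\lambda$ gives $\int t|\nabla v|^2\lesssim\|v^*\|_2^2\lesssim\|f\|_2^2$.
\end{proof}

\section{$L^2$ estimates for the Dirichlet-to-Neumann map}

In this section $A$ satisfies \eqref{ell}--\eqref{dini}.

\begin{thm}\label{L2}
We have $\Dom(\Lambda)=H^1$ and $\|\Lambda f\|_2\approx\|\nabla f\|_2$, with constants depending only on $d$, $\mu$ and $\eta$.
\end{thm}

We compare $A$ with $A_0(x)=A(x,0)$. Put $\theta(\rho)^2=\sum_{j\ge0}\eta(2^{1-j}\rho)^2$. Since $\eta$ is nondecreasing, \eqref{dini} shows that $\theta(\rho)\to0$ as $\rho\to0$.

\begin{lemma}\label{compare}
Let $f\in H^{1/2}$, $u=Pf$ and $v=P_0f$. For $0<h\le\rho\le1/2$,
\[
m_h(u-v)\le C\theta(\rho)\sup_{h\le s\le1}m_s(u)+C\rho^{-1/2}m_1(u),\qquad C=C(d,\mu).
\]
\end{lemma}

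\begin{proof}
Let $w=u-v\in V_0$. It suffices to bound $\int H\cdot\nabla w$ for vector fields $H$ supported in $\Sigma_h$ with $\|H\|_2=h^{-1/2}$. Let $z\in V_0$ solve
\[
\int A_0\nabla z\cdot\nabla\phi=\int H\cdot\nabla\phi\qquad\text{for all }\phi\in V_0 .
\]
Then $\|\nabla z\|_2\lesssim h^{-1/2}$, and so $\|z(\cdot,t)\|_2\lesssim1$ for $t\le h$. The translate $z(x,t+h)$ equals $P_0(z(\cdot,h))$. Lemmas \ref{dirichlet} and \ref{square} for $A_0$ therefore give
\begin{equation}\label{zbound}
\sup_{t>0}\|z(\cdot,t)\|_2^2+\int_\HH(t+h)|\nabla z|^2\lesssim1 .
\end{equation}

Let $\zeta(t)$ equal $1$ for $t\le\rho$, vanish for $t\ge2\rho$, and be linear in between. Use $\zeta w$ as a test function for $z$, and $\zeta z$ as a test function for $u$ and $v$. This gives
\begin{equation}\label{identity}
\int H\cdot\nabla w=\int(A_0-A)\nabla u\cdot\nabla(\zeta z)+\int A_0\nabla\zeta\cdot(w\nabla z-z\nabla w).
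\end{equation}
By \eqref{zbound}, $\int(t+h)|\nabla(\zeta z)|^2\lesssim1$. So the square of the first term on the right is at most a constant times
\[
\int_{\Sigma_{2\rho}}\frac{\eta(t)^2}{t+h}\,|\nabla u|^2\le2\sum_{s=2^{1-j}\rho\ge h}\eta(s)^2m_s(u)^2\le2\theta(\rho)^2\sup_{h\le s\le1}m_s(u)^2 .
\]
Here we have cut $\Sigma_{2\rho}$ into the layers $s/2<t<s$, replacing the lowest one by $\Sigma_s$.

On the layer $\rho<t<2\rho$, the $L^2$ norms of $z$ and $\rho\nabla z$ are $\lesssim\rho^{1/2}$ by \eqref{zbound}. Also $\|w\|_{L^2(\Sigma_{2\rho})}\le2\rho\,m_1(w)$, because $w$ has trace zero. Thus the last term in \eqref{identity} is $\lesssim\rho^{-1/2}m_1(w)$. Finally, $m_1(v)\lesssim m_1(u)$ by Lemma \ref{period}(a), applied to $A_0$ with $U=u$. Hence $m_1(w)\lesssim m_1(u)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{L2}.}
Let $f\in H^1$, and let $u,v$ be as above. By Lemma \ref{period}(a), $m_1(u)$ and all the $m_s(v)$ are $\lesssim\|\nabla f\|_2$. The number $J_h=\sup_{h\le s\le1}m_s(u)$ is finite, since $u$ has finite energy. Use Lemma \ref{compare} for $s\le\rho$ and the trivial bound $m_s(u)\le\rho^{-1/2}m_1(u)$ for $s\ge\rho$. We get
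\[
J_h\le C\theta(\rho)J_h+C\rho^{-1/2}\|\nabla f\|_2 .
\]
Taking $\rho$ small gives $J_h\lesssim\|\nabla f\|_2$ uniformly in $h$. In view of \eqref{liminf}, this proves \eqref{half}.

Next, $A\nabla u-A_0\nabla v=A_0\nabla(u-v)+(A-A_0)\nabla u$, and $\eta(h)m_h(u)\to0$ as $h\to0$. By \eqref{limits} and Lemma \ref{compare}, for every $\rho\le1/2$,
\[
\|(\Lambda-\Lambda_0)f\|_2\lesssim\liminf_{h\to0}m_h(u-v)\lesssim\theta(\rho)\|\nabla f\|_2+\rho^{-1/2}m_1(u).
\]
By \eqref{frozen}, a new choice of $\rho$ yields
\[
\|(\Lambda-\Lambda_0)f\|_2\le\tfrac12\|\Lambda_0f\|_2+Cm_1(u).
\]
We bound $m_1(u)$ in two ways. First, $m_1(u)\lesssim\|\Lambda f\|_2$ by Lemma \ref{period}(b). Hence $\|\nabla f\|_2\approx\|\Lambda_0f\|_2\lesssim\|\Lambda f\|_2$. Second, $m_1(u)^2\lesssim\int f\Lambda f\lesssim\|f\|_2\|\Lambda_0f\|_2$. So the Kato--Rellich theorem applies, and the restriction of $\Lambda$ to $H^1$ is self-adjoint. A self-adjoint operator has no proper symmetric extension, and therefore $\Dom(\Lambda)=H^1$.
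\qed

\section{$L^p$ estimates for the regularity problem}

Here we again assume only \eqref{ell} and \eqref{half}.

\begin{thm}\label{reg}
There is $p_0\in(2,q]$ such that, for $1<p<p_0$ and $f\in C_c^\infty(\R^d)$,
\[
\|\Lambda f\|_p+\|N(\nabla Pf)\|_p\lesssim\|\nabla f\|_p .
\]
\end{thm}

By mollification, the estimate then holds for all compactly supported $f\in H^1\cap W^{1,p}$. Note that $S=\Lambda(-\Delta)^{-1/2}$ extends to a bounded operator on $L^2$ by \eqref{half}, and recall that $\|(-\Delta)^{1/2}f\|_p\approx\|\nabla f\|_p$ for $1<p<\infty$.

\begin{lemma}\label{small}
For $1<p\le2$ the operator $S$ is bounded on $L^p$. Thus $\|\Lambda f\|_p\lesssim\|\nabla f\|_p$ for $f\in C_c^\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{L1}
\|\Lambda f\|_1\lesssim|B|^{1/2}\|\nabla f\|_2\qquad\text{if $f\in H^1$ is supported in $B$.}
\end{equation}
We may assume $f\ge0$. Then $Pf\ge0$, so $\Lambda f\le0$ outside $B$. Let $\varphi\in C_c^\infty$ satisfy $0\le\varphi\le1$ and $\varphi=1$ on $2B$. Since $1-P\varphi\ge0$ vanishes on $2B$, we have $\Lambda\varphi\ge0$ there. Thus $\int\varphi\Lambda f=\int f\Lambda\varphi\ge0$. Letting $\varphi\uparrow1$, we find $\|\Lambda f\|_1\le2\int_B|\Lambda f|$, and \eqref{L1} follows from \eqref{half}.

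Now let $a$ be an atom in $B=B(x_0,r)$ and $f=(-\Delta)^{-1/2}a=c|x|^{1-d}*a$. Then $\|\nabla f\|_2\le|B|^{-1/2}$ and $|f|\lesssim r(r+|x-x_0|)^{-d}$, while $|\nabla f|\lesssim r|x-x_0|^{-d-1}$ outside $2B$. A dyadic partition of unity gives $f=\sum_{j\ge0}f_j$ in $H^1$, where $f_j$ is supported in $2^{j+3}B$ and $\|\nabla f_j\|_2\lesssim2^{-j}|2^jB|^{-1/2}$. By \eqref{L1}, $\|Sa\|_1\lesssim1$, and we interpolate.
\end{proof}

The next lemma plays the role of Cotlar's inequality for singular integrals. It yields both the maximal function estimate and the range $p>2$.

\begin{lemma}\label{cotlar}
Let $f\in C_c^\infty$ and $u=Pf$. For $1<s\le2$ put
\[
K_s(B)=\fint_B\big(|\Lambda f|+\cM(\nabla f)\big)+\Big(\fint_{8B}|\nabla f|^s\Big)^{1/s}.
\]
Then
\[
\Big(\fint_B|\Lambda f|^2\Big)^{1/2}\lesssim K_2(B)\qquad\text{and}\qquad N(\nabla u)(x)\lesssim\sup_{B\ni x}K_s(B).
\]
\end{lemma}

\begin{proof}
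Fix $B$, and let $B_j=2^jB$ and $r_j=2^jr$. Let $c_j$ be the mean of $f$ over $B_{j+3}$. Choose cutoffs $\varphi_j\in C_c^\infty(B_{j+3})$ with $\varphi_j=1$ on $B_{j+2}$ and $|\nabla\varphi_j|\lesssim1/r_j$. Set
\[
f_j=\varphi_j(f-c_j),\qquad b_j=(c_{j+1}+f_{j+1})-(c_j+f_j),\qquad w=u-c_0-Pf_0 .
\]
Since $c_j+f_j\to f$ uniformly, $w=\sum_{j\ge0}Pb_j$.

The function $b_j$ vanishes on $B_{j+2}$. By \eqref{bhp1}, \eqref{pot} and Poincar\'e's inequality,
\[
\sup_{T(B_{j+1})}|Pb_j|\lesssim P|b_j|(X_{B_{j+1}})\lesssim r_j^{1-d}\int_{B_{j+4}}|\nabla f| .
\]
Applying \eqref{bhp2} on $B_j$, and then \eqref{cfms} and doubling, we obtain
\[
\osc_{T(B)}\frac{Pb_j}G\lesssim\frac{2^{-j\alpha}}{\omega(B_{j+4})}\int_{B_{j+4}}|\nabla f|\le\frac{2^{-j\alpha}}{\omega(B)}\int_B\cM(\nabla f)\,dx .
\]
Summation in $j$ controls the oscillation of $w/G$. Its size is controlled by \eqref{flux}, which says that $(w/G)k=\Lambda f_0-\Lambda f$ on $B$. Together these give
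\begin{equation}\label{key}
\frac{\omega(B)}{|B|}\sup_{T(B)}\Big|\frac wG\Big|\lesssim\fint_B\big(|\Lambda f|+|\Lambda f_0|+\cM(\nabla f)\big)\lesssim K_s(B),
\end{equation}
because $\|\Lambda f_0\|_s\lesssim\|\nabla f_0\|_s\lesssim\|\nabla f\|_{L^s(8B)}$ by Lemma \ref{small}.

On $B$ we have $|\Lambda f|\le|\Lambda f_0|+k\sup_{T(B)}|w/G|$. The first assertion thus follows from \eqref{half}, \eqref{rh} and \eqref{key}.

On $B\times(r/8,r)$ we have $G\approx r\,\omega(B)/|B|$. So \eqref{pot} and \eqref{key} give $|u-c_0|\le|Pf_0|+|w|\lesssim rK_s(B)$ there. Taking $B=B(x,2t)$ and using Caccioppoli's inequality, we obtain the second assertion.
\end{proof}

\noindent{\bf Proof of Theorem \ref{reg}.}
By the first assertion of Lemma \ref{cotlar} and Gehring's lemma,
\[
\|\Lambda f\|_p\lesssim\|\nabla f\|_p+\|\cM(\nabla f)\|_p\lesssim\|\nabla f\|_p\qquad\text{for }2\le p<p_0 .
\]
Lemma \ref{small} covers $p<2$. The second assertion gives
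\[
N(\nabla Pf)\lesssim M(\Lambda f)+M(\cM(\nabla f))+M(|\nabla f|^s)^{1/s},
\]
and it remains to choose $1<s<\min\{p,2\}$.
\qed

\section{$L^p$ estimates for the Neumann problem}

In this section we use only \eqref{ell} and the conclusion of Theorem \ref{L2}. Being self-adjoint and injective, $\Lambda$ has dense range. Hence $S$, which is bounded below, is invertible on $L^2$. The operator $R=\nabla(-\Delta)^{-1/2}S^{-1}$ is bounded on $L^2$, and $R\Lambda f=\nabla f$ for $f\in H^1$.

Let $F\in C_c^\infty(\R^d;\R^d)$. For all $f\in\Dom(\Lambda)=H^1$ we have $\int R^*F\,\Lambda f=-\int f\dv F$. By self-adjointness,
\begin{equation}\label{dual}
R^*F\in\Dom(\Lambda),\qquad\Lambda R^*F=-\dv F .
\end{equation}

\begin{thm}\label{neu}
There is $p_1\in(2,p_0]$ such that, for $1<p<p_1$, $R$ is bounded on $L^p$ and $S$ is invertible on $L^p$.
\end{thm}

\begin{proof}
By Theorem \ref{reg}, $S$ is bounded on $L^p$ for $1<p<p_0$. Since $\|Rg\|_p\approx\|S^{-1}g\|_p$, it is enough to bound either $R$ or $S^{-1}$.

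Let $a$ be an atom in $B$. The $L^2$ bound gives $\int_{2B}|Ra|\lesssim1$. For $j\ge1$, let $F$ be smooth and supported in $2^{j+1}B\setminus2^jB$, and put $z=R^*F$. By \eqref{dual}, $Pz$ has zero Neumann data on $2^jB$. The De Giorgi--Nash estimate and Lemma \ref{dirichlet} give
\[
\Big|\int Ra\cdot F\Big|=\Big|\int az\Big|\le\osc_Bz\lesssim2^{-j\alpha}\Big(\fint_{T(2^jB)}|Pz|^2\Big)^{1/2}\le\frac{2^{-j\alpha}\|(Pz)^*\|_2}{|2^jB|^{1/2}}\lesssim\frac{2^{-j\alpha}\|F\|_2}{|2^jB|^{1/2}} .
\]
Hence $\int_{2^{j+1}B\setminus2^jB}|Ra|\lesssim2^{-j\alpha}$. So $\|Ra\|_1\lesssim1$, and $R$ is bounded on $L^p$ for $1<p\le2$.

For $p>2$ we use an argument of Meyers \cite{Me}. Let $c=\|S\|_{L^2\to L^2}^{-2}$ and $U=I-cS^*S$. The norm of $U$ on $L^2$ is at most $1-c\|S^{-1}\|_{L^2\to L^2}^{-2}$, and $U$ is bounded on $L^p$ for $2<p<p_0$. By the Riesz--Thorin theorem, its norm on $L^p$ is less than $1$ for $2\le p<p_1$, with some $p_1>2$. For these $p$, the operator $S^{-1}=c\sum_{n\ge0}U^nS^*$ is bounded on $L^p$.
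\end{proof}

\section{Proof of Theorems \ref{thmD}, \ref{thmN} and \ref{thmR}}

The map $(x,t)\mapsto(x,t-\psi(x))$ takes $D$ to $\HH$. It replaces $A$ by $J(x)A(x,t+\psi(x))J(x)^T$, where $J$ is its Jacobian matrix. As $J$ is independent of $t$, conditions \eqref{ell}--\eqref{dini} are preserved, with constants depending on $\|\nabla\psi\|_\infty$. Neumann data are multiplied by $(1+|\nabla\psi|^2)^{1/2}$, and all the norms involved are replaced by equivalent ones. So we may take $D=\HH$.

By Theorem \ref{L2}, the results of Sections 4, 6 and 7 apply. Choose $\delta$ so small that $2-\delta>q'$, $2+\delta<p_1$ and $1-d/(2+\delta)<\alpha$. The last condition can be met because $d\ge2$.

\medskip
\noindent{\bf Existence.}
For $(D)_p$ take $u=Pf$. The estimate is in Lemma \ref{dirichlet}. It implies nontangential convergence, which holds for the dense class of data in $C_c(\R^d)$.

For $(R)_p$ choose $f_n\in C_c^\infty+\R$ with $f_n\to f$ in $L^p_{loc}$ and $\nabla f_n\to\nabla f$ in $L^p$. By Theorem \ref{reg} and \eqref{trace}, $Pf_n$ converges locally to a solution $u$, and $\|N(\nabla u-\nabla Pf_n)\|_p\to0$. Hence $\|N(\nabla u)\|_p\lesssim\|\nabla f\|_p$. Passing to the limit in \eqref{trace} shows that $u=f$ n.t., and that
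\begin{equation}\label{dtn}
\partial u/\partial\nu=S(-\Delta)^{1/2}f .
\end{equation}

By Theorem \ref{neu}, $S(-\Delta)^{1/2}$ is an isomorphism from $\dot W^{1,p}/\R$ onto $L^p$. So \eqref{dtn} also solves $(N)_p$, with the required estimate.

\medskip
\noindent{\bf Uniqueness.}
Let $u$ solve $(D)_p$ or $(R)_p$ with $f=0$. In the first case $|u(x,t)|\lesssim t^{-d/p}\|u^*\|_p$. In the second, \eqref{trace} and local boundedness give
\begin{equation}\label{growth}
|u(x,t)|\lesssim t\fint_{B(x,t)}N(\nabla u)\lesssim t^{1-d/p}\|N(\nabla u)\|_p .
\end{equation}
In both cases, for each $h>0$, $u$ is bounded on $\{t=h\}$ and is $o(|X|^\alpha)$ at infinity in $\{t\ge h\}$. By the boundary H\"older estimate, a solution with this growth that vanishes on $\{t=h\}$ is zero. Therefore
\[
u(X)=\int u(y,h)\,d\omega_h^X(y)\qquad\text{for }t>h,
\]
where $\omega^X_h$ is the $\cL$-harmonic measure of $\{t>h\}$.

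The matrices $A(x,t+h)$ satisfy \eqref{ell}--\eqref{dini} with the same $\mu$ and $\eta$. In the case of $(D)_p$, Lemma \ref{dirichlet} thus gives $\|u(\cdot,t)\|_p\lesssim\|u(\cdot,h)\|_p$. The right side tends to $0$ with $h$, by dominated convergence. In the case of $(R)_p$, \eqref{growth}, Fubini's theorem and \eqref{hm} give
\[
|u(X)|\lesssim h^{1-d}\int N(\nabla u)(y)\,\omega_h^X(B(y,h))\,dy\lesssim h^\alpha\int\frac{N(\nabla u)(y)\,dy}{|X-(y,h)|^{d-1+\alpha}} .
\]
The last integral stays bounded as $h\to0$, by H\"older's inequality and $1-d/p<\alpha$. So $u=0$ in both cases.

Finally, let $u$ solve $(N)_p$ with $g=0$. By \eqref{trace}, $u$ solves $(R)_p$ for some $f$, so it is the solution constructed above. By \eqref{dtn}, $f$ is constant, and hence so is $u$.
\qed

\section{Uniform estimates in bounded Lipschitz domains}

A Lipschitz graph remains one when its axis is tilted slightly. We may therefore cover $\partial\Omega$ by finitely many coordinate cylinders with axes parallel to vectors $\xi\in\mathbb Z^{d+1}$; compare \cite[Section 2.2]{SZ}. In such coordinates $A(X/\e)$ has period $\e|\xi|$ in $t$. After dilation by this factor, it satisfies \eqref{ell}--\eqref{dini} uniformly in $\e$.

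Extend each graph to $\R^d$ and flatten it. We obtain operators in $\HH$ for which the estimates of Sections 4 and 6--8, being dilation invariant, hold uniformly in $\e$. We normalize the charts so that each is $T(9B)$, where $B$ is now the unit ball, and so that the images of $B$ cover $\partial\Omega$. Let $N'$ be defined like $N$, with $t<1/2$.

\begin{lemma}\label{local}
Let $w\in H^1(T(8B))$ be a solution with zero Dirichlet data or zero Neumann data on $8B$. Then $\|N'(\nabla w)\|_{L^p(B)}\lesssim\|w\|_{L^1(T(8B))}$ for $1<p<p_1$.
\end{lemma}

\begin{proof}
We may assume that $p\ge2$ and $\|w\|_{L^1(T(8B))}=1$. Then $w$ is bounded in $L^\infty(T(7B))$ and in $H^1(T(7B))$.

For the Dirichlet case we use only that $w$ is bounded in $T(4B)$ and vanishes on $4B$. By \eqref{bhp2}, $|w|\lesssim G/\omega(B)$ in $T(2B)$. Caccioppoli's inequality and \eqref{cfms} give $N'(\nabla w)\lesssim M(k\one_{2B})/\omega(B)$ on $B$, and we conclude by \eqref{rh}.

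For the Neumann case let $F\in C_c^\infty(6B;\R^d)$ and $Z=PR^*F$. Take a smooth cutoff $\chi$ equal to $1$ on $T(6.5B)$ and to $0$ on $\HH\setminus T(7B)$. By \eqref{dual}, and since $E(w,\chi Z)=0$,
\[
-\int_{\R^d}w\dv F=E(Z,\chi w)=\int_\HH A\nabla\chi\cdot(w\nabla Z-Z\nabla w).
\]
As $Z$ has zero Neumann data outside $6B$, its $H^1$ norm on $T(7B)\setminus T(6.5B)$ is at most
\[
C\|Z\|_{L^1(T(8B))}\lesssim\|Z^*\|_{p'}\lesssim\|R^*F\|_{p'}\lesssim\|F\|_{p'} .
\]
Hence $\|\nabla_xw(\cdot,0)\|_{L^p(6B)}\lesssim1$. Let $v=P(\varphi w(\cdot,0))$, where $\varphi\in C_c^\infty(6B)$ equals $1$ on $4B$. Then $v$ is bounded, and $\|N(\nabla v)\|_p\lesssim1$ by Theorem \ref{reg}. The Dirichlet case applies to $w-v$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmH}.}
Fix a pole $X_0\in\Omega$ outside the charts, and apply \eqref{bhp1} and \eqref{flux} to the Green's function of $\Omega$. In each chart, the density $d\omega_\Omega^{X_0}/d\sigma$ of harmonic measure is comparable on $2B$ to a constant multiple of $k$. So it satisfies \eqref{rh} uniformly in $\e$. Existence and the estimate for $(D)_p$ follow as in Lemma \ref{dirichlet} and Section 8.

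Next let $u\in H^1(\Omega)$ be the solution with Lipschitz Dirichlet data $f$, or the solution of mean zero with Neumann data $g\in L^2\cap L^p$. Then
\[
\|u\|_{L^1(\Omega)}\lesssim\|f\|_{W^{1,1}(\partial\Omega)}\qquad\text{or}\qquad\|u\|_{L^1(\Omega)}\lesssim\|g\|_1,
\]
respectively. The first bound follows from the proof of \eqref{pot}. The second is dual to the De Giorgi--Moser $L^\infty$ bound for the Neumann problem with a bounded right-hand side. By interior estimates, these bounds control the part of $N(\nabla u)$ that comes from points at a fixed distance from $\partial\Omega$.

In each chart write $u=v+w$, where $v$ is a half-space solution. In the first case $v=P(\varphi f)$, with $\varphi\in C_c^\infty(9B)$ equal to $1$ on $8B$. In the second, $v$ has the same Neumann data as $u$ on $8B$, zero data elsewhere, and mean zero on $T(8B)$. The construction in Section 8 gives the same $v$ for the exponents $2$ and $p$, so $v\in H^1(T(8B))$. By Theorems \ref{thmN} and \ref{thmR}, $\|N(\nabla v)\|_p$ and $\|v\|_{L^1(T(8B))}$ are bounded by the norm of the data. Lemma \ref{local} applies to $w$. Summing over the charts proves the two remaining estimates, and general data are reached by density as in Section 8.

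Uniqueness concerns a fixed $\e$ and follows by the usual argument (cf.\ \cite{K,KS}). Suppose that $u$ is a solution with nontangential limit zero, and let $\Gamma$ be the Green's function of $\Omega$ with pole $X$. Apply Green's identity with a cutoff at distance $h$ from $\partial\Omega$, followed by the inequalities of Caccioppoli and Harnack. This gives
\[
|u(X)|\lesssim h^{-2}\int_{\{h/2<\operatorname{dist}(Y,\partial\Omega)<3h\}}\Gamma\,|u|\,dY .
\]
For $(D)_p$, use $\Gamma(Y)\lesssim hM(d\omega_\Omega^X/d\sigma)(Y')$ for boundary points $Y'$ within $Ch$ of $Y$. This maximal function lies in $L^{p'}$, so the right side tends to $0$ by dominated convergence. For $(R)_p$, use $\Gamma\lesssim h^\alpha$ and \eqref{trace}, which make the right side $O(h^\alpha)$.

It follows that every solution with $N(\nabla u)\in L^p$ is a limit, in that norm, of $H^1$ solutions with Lipschitz boundary values. By \eqref{trace}, their conormal derivatives lie in $L^2\cap L^p$ and converge in $L^p$ to that of $u$. Thus $u$ obeys the Neumann estimate, and uniqueness for $(N)_p$ follows.
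\qed

\end{document}
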